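# Manolescu invariants of all connected sums of Seifert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoffregen computed the Manolescu invariants α, β, γ for connected sums of negative Seifert homology spheres of projective type. We give a closed formula for every connected sum of almost-rational plumbed manifolds, with arbitrary orientations and no projectivity hypothesis. We also classify the Pin(2)-equivariant Floer spectra of these sums up to local equivalence. As an application, we determine exactly which quadruples (α, β, γ, δ) occur for integral homology spheres.

## 1. Introduction

Write $G=\mathrm{Pin}(2)$, $\mathbb T=S^1\subset G$ and $\mathbb F=\mathbb Z/2$. Cohomology has $\mathbb F$ coefficients. All three-manifolds are rational homology spheres with a spin structure, which we omit from the notation. Let $\delta$ be the Frøyshov invariant and $\bar\mu$ the Neumann–Siebenmann invariant. We number Manolescu's invariants as
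$$\alpha_0=\alpha,\qquad \alpha_1=\beta,\qquad \alpha_2=\gamma .$$

An *AR manifold* is the oriented boundary of a negative definite almost-rational plumbing. Every Seifert rational homology sphere with base $S^2$ is AR for one of its orientations. This includes every Seifert integral homology sphere.

### 1.1. Previous results

Stoffregen's main theorem [S2, Theorem 1.4] concerns negative Seifert integral homology spheres $Y_1,\dots,Y_n$ of projective type. If $s_1\ge\dots\ge s_n$ are the numbers $\delta(Y_i)+\bar\mu(Y_i)$, it states that
$$\alpha_m(Y_1\#\cdots\#Y_n)=2\Big\lceil \frac{s_{m+1}+\dots+s_n}{2}\Big\rceil-\sum_i\bar\mu(Y_i).\tag{1}$$
For arbitrary $Y$ he also proved that $\gamma\le\delta\le\alpha$, and that $\alpha_m(\#_NY)-N\delta(Y)$ is bounded in $N$.

The other relevant results are these.

- Stoffregen [S1] and Dai [D] computed $\alpha,\beta,\gamma$ for a single Seifert or AR manifold.
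- F. Lin [L1, L2] constructed an Eilenberg–Moore spectral sequence for connected sums and computed families of examples.
- Dai and Stoffregen [DS], building on [DM], treated arbitrary sums of AR manifolds in *involutive Heegaard Floer* theory. They found the involutive local class and the invariants $\underline d,\bar d$. They note that the Pin(2) problem is more difficult, and they do not compute $\alpha,\beta,\gamma$.
- Dai, Sasahira and Stoffregen [DSS] computed the Pin(2) Floer spectrum of a single AR manifold. Their connected sum results concern the invariant $\kappa$, for projective summands of the same orientation.

To my knowledge, no general formula for $\alpha,\beta,\gamma$ was known for sums with non-projective summands or with mixed orientations.

### 1.2. New results

An AR manifold $Y$ has a graded root with a reflection $J$. This is a tree with finitely many upward leaves and an infinite downward stem. We measure height by half the Maslov grading. Each edge then has length 1, the highest vertices have height $\delta(Y)$, and the highest $J$-fixed vertex has height $-\bar\mu(Y)$ [D, DM].

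For an integer $x\ge0$, define the **profile** of $Y$ by
$$f_Y(x)=\max\{\operatorname{height}(p): \text{the vertex $x$ steps below $p$ is fixed by }J\}.$$
An *AR sum* is a manifold $Y=\varepsilon_1Y_1\#\cdots\#\varepsilon_nY_n$, where the $Y_i$ are AR and $\varepsilon_i=\pm1$. Its profile is $f_Y=\sum\varepsilon_if_{Y_i}$. Thus $f_Y(0)=-\bar\mu(Y)$, and $f_Y(x)=\delta(Y)$ for large $x$.

Let $\mathcal P$ be the group of eventually constant functions $f:\mathbb Z_{\ge0}\to\mathbb Q$ such that $f-f(0)$ is integer-valued. For $f\in\mathcal P$, let $\lceil z\rceil_f$ be the least element of $f(0)+2\mathbb Z$ that is at least $z$. Set
$$\Phi_m(f)=\Big\lceil\ \min_{x\ge0}\ \max\Big\{f(x)+(2-m)x-1,\ \ \max_{y>x}\big(f(y)-my\big)\Big\}\Big\rceil_f ,\tag{2}$$
where $x$ and $y$ are integers. If $f$ is constant on $[r,\infty)$, only $x\le r$ and $y\le r+1$ are needed.

**Theorem A.** *For every AR sum $Y$,*
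$$\alpha(Y)=\Phi_0(f_Y),\qquad\beta(Y)=\Phi_1(f_Y),\qquad\gamma(Y)=\Phi_2(f_Y).$$

This removes the projectivity, orientation and integrality hypotheses of (1). Formula (1) itself fails without projectivity; see §5.1.

Put $e_r(x)=\min(r,x)$. Every $f\in\mathcal P$ is uniquely a finite sum
$$f=f(0)+\sum_{r\ge1}c_re_r,\qquad c_r=2f(r)-f(r-1)-f(r+1).$$
Let $X_r$ be the unreduced suspension of $G\times_{\mathbb T}S(\mathbb C^r)$, with $X_0=S^0$. Define
$$Z(f)=S^{(f(0)/2)\mathbb H}\wedge\bigwedge_{r\ge1}X_r^{\wedge c_r},$$
where negative powers denote Spanier–Whitehead duals.

**Theorem B.** *For every AR sum $Y$, the $G$-spectrum $\mathit{SWF}(Y)$ is locally equivalent to $Z(f_Y)$. The spectra $Z(f)$ and $Z(f')$ are locally equivalent only if $f=f'$.*

**Corollary C.** *A quadruple of integers $(a,b,c,d)$ equals $(\alpha,\beta,\gamma,\delta)(Y)$ for some integral homology sphere $Y$ if and only if*
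$$a\equiv b\equiv c \pmod 2,\qquad c\le b\le a,\qquad c\le d\le a .$$
*Each such quadruple is realized by a connected sum of Brieskorn spheres with suitable orientations.*

For AR sums, the boundedness theorem of [S2] becomes an exact formula.

**Corollary D.** *Let $Y$ be an AR sum with nonconstant profile $f$. Let $r$ be least such that $f$ is constant on $[r,\infty)$, and orient $Y$ so that $f(r-1)<f(r)$. Then for all $N\ge 2r-1$,*
$$\alpha_m(\#_NY)=\lceil N\delta(Y)-mr\rceil_{Nf}.$$

The proof has three steps. Section 2 lifts to spectra two reductions known for involutive complexes: the monotone subroots of [DM] and the alternating sum decomposition of [DS]. Section 3 models smash products of the $X_r$ by monomial ideals in a differential graded ring. Section 4 obtains upper bounds from an explicit homotopy and shows by duality that they are sharp.

### 1.3. Background used

A *local map* between spectra of type SWF is a stable $G$-map that is a $G$-equivalence on $\mathbb T$-fixed points. Two spectra are *locally equivalent*, written $\sim$, if there are local maps in both directions. We use the following facts from [M1, M2, S1, S2].

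**(F1)** Local classes form an abelian group under $\wedge$, with inverse given by the dual $D$. The class $[\mathit{SWF}(Y)]$ is additive under connected sum and changes sign under orientation reversal.

**(F2)** The invariants $\alpha_m$ and $\delta$ depend only on the local class. Smashing with $S^{(q/2)\mathbb H}$ adds $q$ to each of them. The invariant $\delta$ is additive.

**(F3)** We have $H^*(BG)=\mathbb F[Q,v]/(Q^3)$ with $|Q|=1$ and $|v|=4$. Suppose $Z$ has $\mathbb T$-fixed part $S^0$ and involves no fractional suspension. Then $2\alpha_m(Z)+m$ is the least degree congruent to $m$ modulo 4 in which $\tilde H^*_G(Z)$ contains a class that is not $v$-torsion.

**(F4)** $\alpha_m(Z)=-\alpha_{2-m}(DZ)$.

The remaining Floer-theoretic input is the theorem of [DSS], stated as (F5) below.

## 2. Decomposing the Floer spectrum

### 2.1. Weighted intervals

A *weighted interval* $(K,w)$ is a finitely subdivided compact interval, possibly a point, with a function $w:K\to\mathbb Z$. We require that $w$ be constant on each open edge, with value at most its values at the two endpoints. For large $N$, define the $\mathbb T$-spectrum
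$$W(K,w)=\Sigma^{-N\mathbb C}\{(x,z)\in K\times\mathbb C^\infty: z\in\mathbb C^{N+w(x)}\}^+ .$$
It consists of a sphere $S^{w(x)\mathbb C}$ for each vertex, joined by a cylinder for each edge.

A continuous map $\phi:(K,w)\to(K',w')$ is *admissible* if $w'\circ\phi\ge w$. It induces a $\mathbb T$-map $W(\phi)$ by $(x,z)\mapsto(\phi(x),z)$. A homotopy through admissible maps induces a $\mathbb T$-homotopy.

Putting the new coordinates first identifies $W(K,w)\wedge S^{q\mathbb C}$ with $W(K,w+q)$. For $q\ge0$, the map induced by $S^0\subset S^{q\mathbb C}$ then becomes the shift of coordinates by $q$. This is homotopic to $W(\mathrm{id}_K)$. Indeed, the linear homotopy from the shift to the identity consists of injections carrying each $\mathbb C^k$ into $\mathbb C^{k+q}$.

**Lemma 2.1.** *Let $\phi:(K,w)\to(K',w')$ be admissible and let $q\ge0$. Suppose that*
$$\max w\le\min w',\qquad \max w+q\le\max w' .$$
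*Then $W(\phi)$ factors up to homotopy through $W(K,w)\to W(K,w)\wedge S^{q\mathbb C}$.*

*Proof.* By the first inequality, every map $K\to K'$ is admissible. So $\phi$ is admissibly homotopic to the constant map at a point of maximal weight. By the second inequality, this constant map is admissible on $(K,w+q)$. ∎

### 2.2. The lattice spectrum

Take integers $a_0=0,a_1,\dots,a_n$ and $b_1,\dots,b_n$ with $b_i\le\min(a_{i-1},a_i)$. Give $[0,n]$ the weight $a_i$ at $i$ and the weight $b_i$ on $(i-1,i)$. Define
$$L(a,b)=S^0\ \cup_{G_+\wedge_{\mathbb T}S^0}\ \big(G_+\wedge_{\mathbb T}W([0,n],w)\big),$$
where the gluing uses the vertex $0$. For $n=1$ and $(b_1,a_1)=(0,r)$, this is $X_r$ up to homotopy. Extend $w$ to an even function on $[-n,n]$.

**(F5)** ([DSS, Theorem 1.2 and §6]; see also [H, §3].) For every AR manifold $Y$ there are such sequences with
$$\mathit{SWF}(Y)\simeq S^{-(\bar\mu(Y)/2)\mathbb H}\wedge L(a,b).$$
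The vertices of height $h-\bar\mu(Y)$ in the graded root are the components of $\{w\ge h\}\subset[-n,n]$. Edges are given by inclusion, and $J$ is induced by $x\mapsto-x$.

We need three elementary observations.

**(a)** The inclusion $S^0\to L(a,b)$ is local. Hence any $G$-map under $S^0$ between smash products of such spectra is local. In particular, an admissible map of half-intervals fixing $0$ induces a local map.

**(b)** As a $\mathbb T$-spectrum, $L(a,b)\simeq W([-n,n],w)$, naturally for admissible maps of half-intervals fixing $0$. Indeed, $G_+\wedge_{\mathbb T}W$ is the wedge of $W$ and a copy of $W$ with the inverse action. Complex conjugation identifies the second copy with $W$. That copy is then glued to the suspended central sphere by $z\mapsto j\bar z$, which is unitary and hence homotopic to the identity.

**(c)** Let $Z$ be a $G$-spectrum, and let $V\to Z$ and $V\to V'$ be $\mathbb T$-maps. Let $Z'$ be the homotopy pushout of
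$$Z\leftarrow G_+\wedge_{\mathbb T}V\to G_+\wedge_{\mathbb T}V'.$$
We say that $Z'$ is obtained from $Z$ by *attaching $V'$ along $V$*. By adjunction, a $G$-map $Z\to Z''$ extends over $Z'$ whenever the $\mathbb T$-map $V\to Z''$ factors through $V'$ up to homotopy. Smashing an attachment with a $G$-spectrum gives another attachment.

Put $A_i=\max_{k\le i}a_k$, and put $B_i=\min_{1\le k\le i}b_k$ with $B_0=0$.

**Lemma 2.2.** $L(a,b)\sim L(A,B)$.

*Proof.* We construct admissible maps of $[0,n]$ in both directions. Both fix $0$ and are linear on edges.

From $(A,B)$ to $(a,b)$, send the vertex $i$ to some $k\le i$ with $a_k=A_i$. The edge $(i-1,i)$ lands in $[0,i]$, where all weights are at least $B_i$.

From $(a,b)$ to $(A,B)$, send the vertex $i\ge1$ to $l(i)=\max\{l:B_l=B_i\}$. The image has weight $A_{l(i)}\ge a_i$. If $i\ge2$ and $B_i=B_{i-1}$, the edge $(i-1,i)$ is collapsed to $l(i)$, which is allowed since $b_i\le a_i$. Otherwise $b_i=B_i$, and the edge lands in $[0,l(i)]$, where all weights are at least $B_i$. ∎

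Let $L_i$ be the lattice spectrum of $(A,B)$ truncated to $[0,i]$. Thus $L_0=S^0$.

**Lemma 2.3.** *For $i\ge1$, we have $L_i\wedge X_{A_{i-1}-B_i}\sim L_{i-1}\wedge X_{A_i-B_i}$.*

*Proof.* Write $a=A_{i-1}$, $a'=A_i$, $b=B_i$, $p=a-b$ and $p'=a'-b$. Then $0\le p\le p'$ and $a+p'=a'+p$.

*A map $L_{i-1}\wedge X_{p'}\to L_i\wedge X_p$.* The source is obtained from $L_{i-1}$ by attaching $L_{i-1}\wedge S^{p'\mathbb C}$ along $L_{i-1}$. We extend the inclusion $L_{i-1}\to L_i\wedge X_p$.

As a $\mathbb T$-map, this inclusion factors through $L_{i-1}\to L_i\wedge S^{p\mathbb C}$. By (b), the latter map is induced by the inclusion
$$([-i+1,i-1],w)\to([-i,i],w+p).$$
The source has maximal weight $a$. The target has minimal weight $b+p=a$ and maximal weight $a'+p=a+p'$. Lemma 2.1 with $q=p'$, together with (c), gives the extension.

*A map $L_i\wedge X_p\to L_{i-1}\wedge X_{p'}$.* The spectrum $L_i$ is obtained from $L_{i-1}$ by attaching $S^{a'\mathbb C}$ along $S^{b\mathbb C}$. The attaching map factors through the last sphere $S^{a\mathbb C}$ of $L_{i-1}$. So $L_i\wedge X_p$ is obtained from $L_{i-1}\wedge X_p$ by attaching $V\wedge S^{p'\mathbb C}$ along $V=S^{b\mathbb C}\wedge X_p$.

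We extend the inclusion $L_{i-1}\wedge X_p\to L_{i-1}\wedge X_{p'}$. Its restriction to $V$ factors through $V\to S^{a\mathbb C}\wedge X_{p'}$. By (b), this last map is induced by the identity of $[-1,1]$. Listing weights as (endpoint, interior, endpoint), it goes from $(a,b,a)$ to $(a+p',a,a+p')$. Again Lemma 2.1 with $q=p'$ and (c) give the extension.

Both maps are under $S^0$, so both are local. ∎

**Proposition 2.4.** *For every AR sum $Y$, we have $\mathit{SWF}(Y)\sim Z(f_Y)$.*

*Proof.* By (F1) we may assume that $Y$ is AR. Lemmas 2.2 and 2.3 give
$$[L(a,b)]=\sum_{i=1}^n\big([X_{A_i-B_i}]-[X_{A_{i-1}-B_i}]\big).\tag{3}$$

The vertex $i$ lies in the central component of $\{w\ge h\}$ exactly when $h\le B_i$. Therefore
$$f_Y(x)+\bar\mu(Y)=\max_{0\le i\le n}\min(a_i,B_i+x)=\max_{0\le i\le n}\min(A_i,B_i+x).$$
The second equality holds because $B$ is nonincreasing.

Let $g_i(x)$ be the last maximum, taken only over indices at most $i$. Then $g_0=0$, and there are two cases.

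- If $B_i+x\le A_{i-1}$, then $g_i(x)=g_{i-1}(x)$.
- Otherwise $g_{i-1}(x)=A_{i-1}$ and $g_i(x)=\min(A_i,B_i+x)$.

In both cases $g_i(x)-g_{i-1}(x)=e_{A_i-B_i}(x)-e_{A_{i-1}-B_i}(x)$. Summing over $i$ and comparing with (3) and (F5) proves the proposition. ∎

## 3. Cochains and monomial ideals

### 3.1. The cochain functor

For $\Gamma=G$ or $\mathbb T$, let $\mathcal D_\Gamma$ be the derived category of local systems of $\mathbb F$-complexes on $B\Gamma$. Equivalently, it is the derived category of dg modules over $C_*(\Gamma)$. Its tensor unit is the trivial system $\mathbf 1$.

Reduced cochains define a contravariant exact functor $C$ from finite $\Gamma$-spectra to $\mathcal D_\Gamma$. It takes smash products to tensor products and duals to duals, and
$$\operatorname{Hom}^*(\mathbf 1,C(X))=\tilde H^*_\Gamma(X).$$
Also $C(G_+\wedge_{\mathbb T}V)=\operatorname{Coind}C(V)$, where coinduction is right adjoint to restriction.

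Each $C(X)$ lies in the thick subcategory generated by $\mathbf 1$. This follows from its Postnikov filtration, because $\pi_0\Gamma$ is a 2-group. On that subcategory, $\operatorname{RHom}(\mathbf 1,-)$ is a fully faithful exact functor to perfect dg modules over $\operatorname{REnd}(\mathbf 1)$. This is standard derived Morita theory [K].

For $\mathbb T$, the algebra $\operatorname{REnd}(\mathbf 1)$ has cohomology $\mathbb F[U]$ with $|U|=2$. Choosing a cocycle representing $U$ gives a quasi-isomorphism from $\mathbb F[U]$. Since this ring is a graded principal ideal domain, every dg module over it is quasi-isomorphic to its cohomology.

For $G$ we use the commutative dg algebra
$$R=\mathbb F[Q,U],\qquad |Q|=1,\quad |U|=2,\qquad dQ=0,\quad dU=Q^3 .$$
Its cohomology is $\mathbb F[Q,v]/(Q^3)$, with $v=U^2$. I recall this model from an early version of [KPT]. A proof is included for completeness.

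**Lemma 3.1.** *For $G$, the dg algebra $\operatorname{REnd}(\mathbf 1)$ is quasi-isomorphic to $R$.*

*Proof.* As in [S2, §2], the cellular chain algebra of $G$ is
$$\mathcal G=\mathbb F\langle j,c\rangle/(j^4=1,\ c^2=0,\ cj=j^3c),\qquad \partial c=1+j^2,$$
where $c$ is the upper half of $\mathbb T$. Multiplication is cellular, so we may use $\mathcal G$ in place of $C_*(G)$.

Put $u=1+j$ and $\lambda=uc+cu=(j+j^3)c$. Then $\partial c=u^2$ and $u\lambda=\lambda u$. The homology is $H_*(\mathcal G)=\mathbb F[u,\lambda]/(u^2,\lambda^2)$.

Let $\mathcal E$ be the free $\mathcal G$-module on generators $\epsilon_{a,b}$ of homological degree $a+2b$, for $a,b\ge0$. Define
$$\partial\epsilon_{a,b}=u\,\epsilon_{a-1,b}+c\,\epsilon_{a-2,b}+\lambda\,\epsilon_{a,b-1}+(b+1)\,\epsilon_{a-3,b+1},$$
where terms with a negative index are zero. In $\partial^2\epsilon_{a,b}$, the coefficient of $\epsilon_{a-3,b}$ is $uc+cu+b\lambda+(b+1)\lambda=0$. All other terms vanish or cancel in pairs. So $\partial^2=0$.

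Filter $\mathcal E$ by $a+b$. The first page of the spectral sequence is the standard free resolution of $\mathbb F$ over $\mathbb F[u,\lambda]/(u^2,\lambda^2)$. Hence $\mathcal E$ is a semifree resolution of $\mathbb F$.

The operators $Q\epsilon_{a,b}=\epsilon_{a-1,b}$ and $U\epsilon_{a,b}=\epsilon_{a,b-1}$ commute, and satisfy $[\partial,Q]=0$ and $[\partial,U]=Q^3$. They define a dg algebra map $R\to\operatorname{End}_{\mathcal G}(\mathcal E)$. Its composite with the quasi-isomorphism $\operatorname{End}_{\mathcal G}(\mathcal E)\to\operatorname{Hom}_{\mathcal G}(\mathcal E,\mathbb F)$ is an isomorphism. ∎

For a finite $G$-spectrum $X$, put $M(X)=\operatorname{RHom}(\mathbf 1,C(X))$, an object of the derived category $D(R)$. Call a degree-zero morphism in $D(R)$ *local* if it induces an isomorphism on $v^{-1}H^*$. Write $N\sim N'$ if there are local morphisms in both directions. Derived tensor product over $R$ preserves this relation.

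### 3.2. Smashing with $X_r$

The ideal $I_r=(Q,U^r)$ is closed under $d$. Put $P=R/(Q)=\mathbb F[U]$ and $P_r=R/I_r$.

Lemma 3.1 does not say that $M$ respects tensor products. The next two lemmas prove the special case we need, up to local equivalence.

**Lemma 3.2.** $M(G_+\wedge_{\mathbb T}S(\mathbb C^k)_+)\cong P_k$.

*Proof.* The sign representation $\tilde{\mathbb R}$ has Euler class $Q$. So the cofibration $(G/\mathbb T)_+\to S^0\to S^{\tilde{\mathbb R}}$ identifies $M((G/\mathbb T)_+)$ with $P$. We have an exact triangle
$$R[-1]\xrightarrow{Q}R\xrightarrow{\pi}P\xrightarrow{\rho}R .$$

Induce the cofibration $S(\mathbb C^k)_+\to S^0\to S^{k\mathbb C}$ from $\mathbb T$ to $G$. By the Thom isomorphism, the desired module is the cone of a morphism $g:P[-2k]\to P$ that sends $1$ to $U^k$ on cohomology.

The difference $g-U^k$ vanishes after precomposition with $\pi$, so it factors through $\rho$. The group $\operatorname{Hom}(R[-2k],P)$ is spanned by $U^k\pi$. Hence $g$ is either $U^k$ or $U^k(1+\pi\rho)$. Since $(\pi\rho)^2=0$, the map $1+\pi\rho$ is invertible. In both cases the cone is $P_k$. ∎

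**Lemma 3.3.** *For every finite $G$-spectrum $X$ and every $r\ge1$,*
$$M(X\wedge X_r)\sim M(X)\otimes^L_RI_r .$$

*Proof.* Put $N=M(X)$. There are exact triangles
$$M(X\wedge X_r)\to N\to N_1,\qquad N\otimes^L_RI_r\to N\to N_2,$$
where $N_1=M\big(G_+\wedge_{\mathbb T}(X\wedge S(\mathbb C^r)_+)\big)$ and $N_2=N\otimes_R^LP_r$. We claim that for $i=1,2$:

1. $N_i$ is a finite direct sum of shifts of modules $P_k$ with $k\le r$.
2. Every morphism from $N$ to a shift of such a $P_k$ factors through $N\to N_i$.

For $i=2$, take $N$ semifree. Then $N_2=N/I_rN$ is a dg $\mathbb F[U]$-module killed by $U^r$. Its cohomology is finite-dimensional because $N$ is perfect. This proves claim 1. A morphism from $N$ to a shift of $P_k$ is represented by a map of dg modules, and any such map kills $I_rN$. This proves claim 2.

For $i=1$, put $V_k=C(S(\mathbb C^k)_+)\in\mathcal D_{\mathbb T}$. Let $\eta:\mathbf 1\to V_r$ be induced by projection to a point. The module $\tilde H^*_{\mathbb T}(X\wedge S(\mathbb C^r)_+)$ is finite-dimensional and killed by $U^r$. So $C(X)\otimes V_r$ is a finite sum of shifts of $V_k$ with $k\le r$. Coinduction and Lemma 3.2 give claim 1.

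By Lemma 3.2, full faithfulness and adjunction, claim 2 says that every morphism $\phi:C(X)\to V_k[n]$ in $\mathcal D_{\mathbb T}$ factors through $1\otimes\eta$. Since $k\le r$, the projection $S(\mathbb C^k)\times S(\mathbb C^r)\to S(\mathbb C^k)$ has an equivariant section. This gives $\theta:V_k\otimes V_r\to V_k$ with $\theta(1\otimes\eta)=\mathrm{id}$. Then $\phi=\theta(\phi\otimes1)(1\otimes\eta)$, as required.

The two claims give morphisms $N_1\to N_2$ and $N_2\to N_1$ under $N$. Completing them to morphisms of triangles gives morphisms over $N$ between the two fibers, in both directions. Each $H^*(N_i)$ is finite-dimensional, so each fiber maps to $N$ by a local morphism. The morphisms between the fibers are therefore local. ∎

### 3.3. Products of ideals

For a possibly empty sequence $s=(s_1\ge\dots\ge s_p)$ of positive integers, put
$$X(s)=\bigwedge_lX_{s_l},\qquad I(s)=\prod_lI_{s_l}\subset R,\qquad S_a=\sum_{l>a}s_l\quad(a\ge0).$$
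The dg ideal $I(s)$ has as a basis the monomials $Q^aU^b$ with $b\ge S_a$. Note that
$$S_{a+1}\le\max(S_a-1,0).\tag{4}$$

**Proposition 3.4.** $M(X(s))\sim I(s)$.

*Proof.* For the empty sequence, both sides are $R$. We use induction, adjoining a largest entry. By Lemma 3.3, it suffices to prove that $I\otimes^L_RI_r\sim I\cdot I_r$ when $I=I(s)$ and $r$ is at least every entry of $s$.

First we show that the tensor product need not be derived. The ideal $I_r$ has a semifree resolution $F=Rx\oplus Ry\oplus Rz$ with
$$dx=0,\qquad dy=rQ^2U^{r-1}x,\qquad dz=U^rx+Qy,$$
and $x\mapsto Q$, $y\mapsto U^r$, $z\mapsto0$. The kernel of the surjection $I\otimes_RF\to I\otimes_RI_r$ is $Iz\oplus I\,dz$. Since $I$ is torsion-free, this kernel is the cone of an identity map and is acyclic. Hence $I\otimes^L_RI_r\cong I\otimes_RI_r$.

Multiplication $I\otimes_RI_r\to I\cdot I_r$ is an isomorphism after inverting $v$. It remains to construct a dg section $\psi$, which will then also be local.

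Put $g=U^{S_0}$. The monomial description gives $I\cdot I_r=QI+R\,U^rg$. Define
$$\psi(Qh)=h\otimes Q\quad(h\in I),\qquad \psi(U^rg)=g\otimes U^r .$$
The two submodules intersect in $R\,QU^rg$, and the two definitions agree there because $U^rg\otimes Q=Qg\otimes U^r$. So $\psi$ is a well-defined $R$-linear section.

It commutes with $d$ on $QI$. For the other generator, write $dg=Qh_0$. Here $h_0=S_0Q^2U^{S_0-1}$, which is zero if $S_0=0$ and lies in $I$ by (4). Then
$$\psi\big(d(U^rg)\big)=(rQ^2U^{r-1}g+U^rh_0)\otimes Q=g\otimes d(U^r)+dg\otimes U^r=d\psi(U^rg).$$
Thus $\psi$ is a dg map. ∎

## 4. Proof of Theorem A

By definition, $\Phi_m(f)$ is the least $k\in f(0)+2\mathbb Z$ for which some $x\ge0$ satisfies
$$f(x)+(2-m)x-1\le k,\qquad f(y)-my\le k\quad\text{for all }y>x.\tag{5}$$
Adding a constant to $f$ adds that constant to both $\Phi_m(f)$ and $\alpha_m(Z(f))$. In the next two proofs we therefore assume $f(0)=0$, so that $k$ is even.

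**Proposition 4.1.** $\alpha_m(Z(f))\le\Phi_m(f)$.

*Proof.* Fix an even $k$ and an $x$ satisfying (5). Write $f=\sigma-\tau$ with $\sigma=\sum e_{s_l}$ and $\tau=\sum e_{t_l}$, where $s$ and $t$ are nonincreasing sequences of positive integers. Then $Z(f)\sim X(s)\wedge DX(t)$.

Let $S_a$ and $T_a$ be the tail sums of $s$ and $t$. Set $s_0=\infty$ and extend $s$ by zeros. For all $a,y\ge0$,
$$\sigma(y)-ay\le S_a,\qquad\text{with equality if }s_{a+1}\le y\le s_a.\tag{6}$$
The same holds for $\tau$ and $T_a$.

*Step 1: two inequalities.* Put $n=\#\{l\ge1:s_l>x\}$ and $i=n+2-m$. By (5) and (6),
$$S_n=f(x)+\tau(x)-nx\le k+1+\tau(x)-ix\le k+1+T_i.\tag{7}$$

Now let $0\le a\le i-2$. Then $a+m\le n$, so there is an integer $y>x$ with $s_{a+m+1}\le y\le s_{a+m}$. Hence
$$S_{a+m}=\big(f(y)-my\big)+\big(\tau(y)-ay\big)\le k+T_a.\tag{8}$$

*Step 2: a null-homotopy.* Let $R_v=v^{-1}R=\mathbb F[Q,U^{\pm1}]$. Its differential is $d(Q^aU^b)=bQ^{a+3}U^{b-1}$. Since $k$ is even, multiplication by $Q^mU^k$ is a chain map $I(t)\to R_v$. We show that its composite with $R_v\to R_v/I(s)$ is null-homotopic.

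Define $h:I(t)\to R_v/I(s)$ on monomials by
$$h(Q^aU^b)=\begin{cases}Q^{a+m-3}U^{b+k+1},&a>i,\\ 0,&a\le i.\end{cases}$$
In the first case the exponent of $Q$ is at least $n\ge0$.

The map $h$ commutes with $U$. Commutation with $Q$ needs checking only when $a=i$. In that case $b\ge T_i$, so $h(Q^{i+1}U^b)=Q^nU^{b+k+1}$ is zero in the quotient by (7). Thus $h$ is $R$-linear.

Fix $Q^aU^b\in I(t)$, and let $\nu$ be the class of $Q^{a+m}U^{b+k}$ in $R_v/I(s)$. We check that $(dh+hd)(Q^aU^b)=\nu$.

- If $a>i$, the left side is $(b+k+1)\nu+b\nu=\nu$.
- If $a\le i-2$, the left side is a multiple of $\nu$, and $\nu=0$ by (8).
- If $a\in\{i-1,i\}$, the left side is $b\nu$. So it suffices to show that $\nu=0$ when $b$ is even. We have $b\ge T_a\ge T_i$, so $b+k\ge S_n-1\ge-1$ by (7). Since $b+k$ is even, it is also nonnegative. By (4) and $a+m\ge n+1$, we get $b+k\ge S_{n+1}\ge S_{a+m}$. Thus $\nu=0$.

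*Step 3: a non-torsion class.* By Step 2 and the triangle $I(s)\to R_v\to R_v/I(s)$, multiplication by $Q^mU^k$ lifts to a morphism $I(t)\to I(s)[2k+m]$ in $D(R)$. On $v^{-1}H^*$ this lift is multiplication by $Q^mv^{k/2}$, which is nonzero because $m\le2$.

By Proposition 3.4 and full faithfulness, we obtain a class
$$\phi\in\operatorname{Hom}^{2k+m}\big(C(X(t)),C(X(s))\big)=\tilde H_G^{2k+m}\big(X(s)\wedge DX(t)\big)$$
that induces a nonzero map $v^{-1}\tilde H_G^*(X(t))\to v^{-1}\tilde H_G^*(X(s))$. Such a class is not $v$-torsion. By (F3), $\alpha_m(Z(f))\le k$. ∎

**Lemma 4.2.** $\Phi_m(f)+\Phi_{2-m}(-f)\le0$.

*Proof.* Put $k=\Phi_m(f)-2$. Call $x$ *low* if $f(x)+(2-m)x-1\le k$, and call $y$ *high* if $f(y)-my\ge k+1$. Since (5) fails for $k$, every low point has a high point to its right. The point $0$ is low or high, so high points exist.

There is a high point $y$ with no low point to its right. If there are finitely many high points, take the last one. If there are infinitely many, then $m=0$ because $f$ is bounded. In that case there are only finitely many low points, and any sufficiently large high point will do.

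For this $y$ we have
$$-f(y)+my-1\le-k-2,\qquad -f(x)-(2-m)x\le-k-2\quad\text{for all }x>y.$$
This is condition (5) for the function $-f$, the index $2-m$ and the even integer $-k-2$. Therefore $\Phi_{2-m}(-f)\le-k-2=-\Phi_m(f)$. ∎

*Proof of Theorem A.* By (F4), Proposition 4.1 and Lemma 4.2,
$$0=\alpha_m(Z(f))+\alpha_{2-m}(Z(-f))\le\Phi_m(f)+\Phi_{2-m}(-f)\le0 .$$
Both applications of Proposition 4.1 must therefore be equalities. So
$$\alpha_m(Z(f))=\Phi_m(f)\qquad\text{for all }f\in\mathcal P.\tag{9}$$
Proposition 2.4 completes the proof. ∎

*Remark.* Seifert rational homology spheres with base $\mathbb{RP}^2$ are Seiberg–Witten L-spaces [BH], so they satisfy $\alpha=\beta=\gamma=\delta$. By [S2, Theorem 1.1], such a summand adds its $\delta$ to each $\alpha_m$. If we assign it the constant profile $\delta$, Theorem A covers every connected sum of Seifert rational homology spheres.

## 5. Consequences

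### 5.1. Comparison with formula (1)

A root has projective type when some highest leaf is joined to the highest $J$-fixed vertex by a monotone path [S2, §8]. In that case $f_Y=-\bar\mu(Y)+e_r$ with $r=\delta(Y)+\bar\mu(Y)$.

Up to a constant, the sums in (1) therefore have profile $f=\sum e_{s_l}$. By (6), the maximum of $f(y)-my$ over $y\ge0$ is $S_m$, attained at $y_0=s_{m+1}$. Consider the quantity minimized in (2).

- At $x=0$ it is at most $S_m$.
- For $x<y_0$ it is at least $S_m$.
- For $x\ge y_0$ it is at least $S_m+2y_0-1$, since $f$ is nondecreasing.

If $y_0\ge1$, the minimum is $S_m$. If $y_0=0$, then $S_m=0$ and the minimum is $0$ or $-1$. In all cases $\Phi_m(f)=2\lceil S_m/2\rceil$, which recovers (1).

For a non-projective example, take $Y=\Sigma(5,8,13)$. The algorithm recalled in [S2, §7.2] gives a root with $(b_1,a_1)=(-1,1)$ and no higher leaf. So $f_Y+\bar\mu(Y)$ has values $0,0,1,1,\dots$. Theorem A gives
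$$\big(\alpha_m(Y\#Y)+2\bar\mu(Y)\big)_{m=0,1,2}=(2,0,0),$$
whereas the right side of (1) would give $(2,2,0)$.

### 5.2. Proof of Theorem B

The first assertion is Proposition 2.4. For the second, we prove that *$\alpha(Z(f))=\gamma(Z(f))$ only if $f$ is constant.*

After adding a constant to $f$, assume that both invariants vanish. By (9) and (F4), $\Phi_0(f)=\Phi_0(-f)=0$. So $f(0)$ is an even integer, and there are $x,x'\ge0$ with
$$f(x)+2x\le1,\qquad f(y)\le0\ \text{ for }y>x,$$
$$-f(x')+2x'\le1,\qquad f(y)\ge0\ \text{ for }y>x'.$$

If $x>x'$, then $f(x)\ge0$ and $x\ge1$, contradicting the first inequality. The case $x'>x$ is symmetric. Hence $x=x'$, and adding the two left-hand inequalities gives $x=0$. Thus $f(y)=0$ for $y>0$, and $|f(0)|\le1$. Since $f(0)$ is even, $f=0$.

If $Z(f)\sim Z(f')$, this argument applied to $f-f'$ gives $f=f'$. ∎

In particular, $f_Y$ is a homology cobordism invariant and does not depend on how $Y$ is written as an AR sum.

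The coefficients in (3) are the same as those in the involutive decomposition of [DS, Theorem 1.2 and §4], whose grading shift is $2\bar\mu$. So for AR sums, the involutive Heegaard Floer local class and the local class of the Pin(2) spectrum determine each other. For example, $\kappa(Y)$ depends only on $f_Y$, although we do not give a formula for it.

### 5.3. Proof of Corollary C

The conditions are necessary by [M1] and [S2, Theorem 1.2].

The Poincaré sphere $\Sigma(2,3,5)$ has constant profile $1$. By [S2, Theorem 1.8 and §8], $\Sigma(2r+1,4r+1,4r+3)$ has projective type with $\delta=r$ and $\bar\mu=0$. Its profile is therefore $e_r$. Hence every integer-valued $f\in\mathcal P$ is the profile of a sum of these Brieskorn spheres with suitable orientations.

Given $(a,b,c,d)$ as in the statement, put $\ell=a-c+2$ and define
$$f(x)=\begin{cases}b,&x<\ell,\\ a,&x=\ell,\\ c,&x=\ell+1,\\ d,&x\ge\ell+2.\end{cases}$$
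Then $c\le f\le a$, and a sum with this profile has $\delta=d$. We evaluate the minimum in (2).

- **$m=0$.** The choice $x=0$ gives $a$. For any $x<\ell$, the term $y=\ell$ equals $a$. For $x\ge\ell$, the first term is at least $c+2\ell-1\ge a$. The minimum is $a$.
- **$m=1$.** The choice $x=0$ gives $b-1$, and $f(x)+x-1\ge b-1$ for all $x$. The minimum is $b-1$.
- **$m=2$.** The choice $x=\ell+1$ gives $c-1$, and $f(x)-1\ge c-1$ for all $x$. The minimum is $c-1$.

Rounding up to $b+2\mathbb Z$ gives $(\alpha,\beta,\gamma)=(a,b,c)$. ∎

### 5.4. Proof of Corollary D

Write $\delta=\delta(Y)$, and consider the quantity minimized in (2) for the profile $Nf$.

If $x<r$, the term $y=r$ equals $N\delta-mr$. If $x\ge r$, the first term is at least $N\delta+(2-m)r-1\ge N\delta-mr$. So the minimum is at least $N\delta-mr$.

At $x=r-1$, the maximum over $y>x$ is exactly $N\delta-mr$. The first term is at most
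$$N(\delta-1)+(2-m)(r-1)-1=N\delta-mr+(2r+m-3-N).$$
This is at most $N\delta-mr$ when $N\ge2r-1$. The minimum is therefore $N\delta-mr$, and Theorem A gives the result. ∎

## References

- [BH] D. Baraglia and P. Hekmati, *Floer homotopy type and eta invariants of Seifert 3-manifolds fibering over $\mathbb{RP}^2$*, arXiv:2604.19195.
- [D] I. Dai, *On the Pin(2)-equivariant monopole Floer homology of plumbed 3-manifolds*, arXiv:1607.03171.
- [DM] I. Dai and C. Manolescu, *Involutive Heegaard Floer homology and plumbed three-manifolds*, arXiv:1704.02020.
- [DS] I. Dai and M. Stoffregen, *On homology cobordism and local equivalence between plumbed manifolds*, arXiv:1710.08055.
- [DSS] I. Dai, H. Sasahira and M. Stoffregen, *Lattice homology and Seiberg–Witten Floer spectra*, arXiv:2309.01253.
- [H] E. Hakamada, *On intersection forms of spin 4-manifolds with AR homology sphere boundary*, arXiv:2609.35931.
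- [K] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994).
- [KPT] S. Kang, J. Park and M. Taniguchi, *Equivariant lattice homology for Seifert homology 3-spheres*, arXiv:2510.12394.
- [L1] F. Lin, *Pin(2)-monopole Floer homology, higher compositions and connected sums*, arXiv:1605.03137.
- [L2] F. Lin, *Non-formality in Pin(2)-monopole Floer homology*, arXiv preprint (2018).
- [M1] C. Manolescu, *Pin(2)-equivariant Seiberg–Witten Floer homology and the triangulation conjecture*, J. Amer. Math. Soc. 29 (2016); arXiv:1303.2354.
- [M2] C. Manolescu, *Homology cobordism and triangulations*, Proceedings of the ICM 2018.
- [S1] M. Stoffregen, *Pin(2)-equivariant Seiberg–Witten Floer homology of Seifert fibrations*, Compos. Math. 156 (2020); arXiv:1505.03234.
- [S2] M. Stoffregen, *Manolescu invariants of connected sums*, arXiv:1510.01286.
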